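\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.2in,8.5in},centering]{geometry}

\def\F{{\mathbb F}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Isospectral link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Reid asked whether two hyperbolic links in $S^3$ can have complements that are isospectral and not homeomorphic. We show that they can: for each $n\ge 3$ there are infinitely many such pairs of $n$--component links. There are also arbitrarily large families of mutually isospectral link complements. The corresponding question for knots remains open, but we prove that Sunada's method cannot be applied to a knot whose cusp has large area.
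\end{abstract}

\maketitle

\section{Introduction}

The complement of a hyperbolic link $L\subset S^3$ carries a unique complete hyperbolic metric. The eigenvalues of its Laplacian, its scattering determinant and the complex lengths of its closed geodesics are therefore invariants of $L$. Two complements are called {\it isospectral} when all of these agree; a precise definition is given in Section~\ref{sec:sunada}. Garoufalidis and Reid~\cite{GR} asked whether there are knots, or links, with isospectral complements that are not homeomorphic. We answer the question for links.
\smallskip

\noindent{\bf Theorem A.} {\it For every $n\ge 3$ there are infinitely many pairs of hyperbolic $n$--component links in $S^3$ whose complements are isospectral and not homeomorphic.}
\smallskip

If the number of components is left free, one can prescribe the size of the family and the ambient manifolds.
\smallskip

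\noindent{\bf Theorem B.} {\it Let $M_0,\ldots,M_k$ be closed, connected, orientable 3--manifolds, not necessarily distinct. There are hyperbolic links $L_j\subset M_j$ whose complements are mutually isospectral and pairwise non-homeomorphic.}
\smallskip

Closed isospectral hyperbolic 3--manifolds were constructed by Vign\'eras~\cite{Vi} and, using the method of Sunada~\cite{Su}, by Reid~\cite{Re}. The work closest to ours is~\cite{GR}, where Sunada's method yields isospectral manifolds with one cusp, and where the figure eight knot complement is shown to be determined by its spectrum. Futer and Millichap~\cite{FM} found incommensurable knot complements whose length spectra agree below a large cutoff. We know of no earlier example of isospectral link complements.

We do not settle the cases of one and two components. For knots we have the following obstruction, in which the second manifold need not be a knot complement.
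\smallskip

\noindent{\bf Theorem C.} {\it Let $X$ be a hyperbolic knot complement whose maximal cusp torus has area greater than $216000$. Any manifold that forms a Sunada pair with $X$ is isometric to $X$.}
\smallskip

\noindent{\bf Summary of proof.} The group $GL_3(\F_2)$ acts on the seven points and on the seven lines of the Fano plane, and the two actions have the same character. A knot group that maps onto it thus has two isospectral seven-fold covers. If the knot has three bridges and its meridians map to involutions, the bridge sphere lifts to a sphere in both covers, and so both are link complements in $S^3$. These are the planar covers that underlie the Davenport polynomials of degree seven~\cite{Fr} and the isospectral drums of~\cite{GWW, BCDS}.

Each of the two links has at least three components, and a single twisting move applied to a sum of trefoils attains that minimum. To tell the complements apart, we twist the knot many times about a circle $\gamma$. The lifts of $\gamma$ become the shortest geodesics, so any homeomorphism must preserve them. For a suitable $\gamma$, the homology classes of their longitudes make this impossible.
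\smallskip

\noindent{\bf Outline.} Section~\ref{sec:sunada} reviews Sunada pairs and states the results that we quote. Section~\ref{sec:fano} contains the computations in $GL_3(\F_2)$, and Section~\ref{sec:families} uses them to prove Theorem~B. Covers of three-bridge knots are described in Section~\ref{sec:bridge}. The knot we need is built in Section~\ref{sec:knot}, and Theorem~A is proved in Section~\ref{sec:main}. Section~\ref{sec:knots} treats Theorem~C, and Section~\ref{sec:questions} lists some questions.
\smallskip

\noindent{\bf Notational comment.} Hyperbolic manifolds are complete, orientable and of finite volume. Homeomorphisms and isometries are allowed to reverse orientation. We do not distinguish between a link complement and its compact exterior.

\section{The general setting of Sunada pairs}\label{sec:sunada}

Let $X$ be a cusped hyperbolic 3--manifold. Choose a horospherical cross-section of each cusp, and let $y$ be the height function that equals $1$ there. Let $\phi$ be a locally constant function on the union of the cross-sections, and let $\mathrm{Re}(s)>2$. The Eisenstein series $E(s,\phi)$ is the unique eigenfunction with eigenvalue $s(2-s)$ for which $E(s,\phi)-y^s\phi$ is square integrable in the cusps. Its average over the tori at height $y$ has the form $y^s\phi+y^{2-s}S(s)\phi$. This defines the {\it scattering matrix} $S(s)$; see~\cite{EGM}.

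\begin{definition}
Two cusped hyperbolic 3--manifolds are {\it isospectral} if the following hold.
\begin{enumerate}
\item In every degree, their Laplacians on $L^2$ forms are unitarily equivalent.
\item They have the same complex lengths of primitive closed geodesics, with multiplicity.
\item For some choice of cross-sections, their scattering matrices are conjugate.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\Gamma\subset\mathrm{Isom}(\H^3)$ be a lattice, possibly with torsion. Suppose that $\Gamma$ acts transitively on finite sets $\Omega$ and $\Omega'$, and that each element has the same number of fixed points in both. If the point stabilizers $H$ and $H'$ are torsion free and preserve orientation, then $\H^3/H$ and $\H^3/H'$ form a {\it Sunada pair} over $\H^3/\Gamma$.
\end{definition}

Equality of characters has two consequences. Each element of $\Gamma$ has the same cycle lengths on $\Omega$ as on $\Omega'$, and there is a unitary isomorphism $\Phi\co\C^\Omega\to\C^{\Omega'}$ that commutes with $\Gamma$. The next result is due to Sunada~\cite{Su} and B\'erard~\cite{Be}; see~\cite{GR} for the cusped case. We recall the proof.

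\begin{theorem}\label{thm:sunada}
A Sunada pair $X,X'$ over a cusped hyperbolic manifold $Z$ is isospectral. Condition {\rm(3)} holds for cross-sections that are lifted from $Z$.
\end{theorem}

\begin{proof}
Forms on $X$ are forms on $Z$ with values in the flat bundle with fiber $\C^\Omega$, and similarly for $X'$. The map $\Phi$ is an isometry of these flat bundles, which gives (1). It commutes with multiplication by $y$ and with averaging over tori. It therefore carries Eisenstein series to Eisenstein series, which gives (3). Finally, the primitive geodesics that lie over a given primitive geodesic of $Z$ correspond to the cycles of its monodromy. A cycle of length $e$ multiplies the complex length by $e$, which gives (2).
\end{proof}

\begin{lemma}\label{lem:cusps}
In this situation, suppose that the group $\Lambda$ of a cusp of $Z$ acts on $\Omega\sqcup\Omega'$ through a cyclic group. Then the cusps of $X$ and of $X'$ that lie over it are isometric in pairs.
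\end{lemma}

\begin{proof}
These cusps correspond to the orbits of $\Lambda$, and their lattices are the stabilizers. For a cyclic group, the stabilizers are determined by the cycle lengths of a generator.
\end{proof}

\subsection{Three results on hyperbolicity} We will use the following, along with Mostow--Prasad rigidity.

\begin{theorem}[Myers \cite{My}]\label{thm:myers}
Let $W$ be a compact, connected, orientable 3--manifold whose boundary is a union of tori. Every nonempty link in $W$ is homotopic to a link with hyperbolic complement.
\end{theorem}

\begin{theorem}[Thurston \cite{Th}]\label{thm:filling}
Let $W_N$ be obtained from a hyperbolic manifold $W$ by filling a fixed nonempty set of cusps along slopes whose lengths all tend to infinity with $N$. For large $N$, the manifold $W_N$ is hyperbolic and the cores of the filling are geodesics. Their lengths tend to zero, while the lengths of all other primitive closed geodesics are bounded below. The volumes of the $W_N$ are less than that of $W$ and converge to it.
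\end{theorem}

\begin{theorem}[Menasco \cite{Me}, Adams \cite{Ad}]\label{thm:adams}
Let $K$ be a knot with a reduced alternating diagram in which any two regions share at most one edge. Suppose that $K$ is not a $(2,q)$--torus knot. Let $D$ be a round disk perpendicular to the projection plane that meets $K$ in two points, with $\partial D$ passing through two distinct, non-adjacent regions. Then $K\cup\partial D$ is hyperbolic.
\end{theorem}

\section{Examples: points and lines}\label{sec:fano}

Let $G=GL_3(\F_2)$. Let $\Omega_1$ be the set of nonzero vectors in $\F_2^3$, and let $\Omega_2$ be the set of nonzero linear forms. A matrix and its inverse transpose have fixed spaces of the same dimension, so the two actions of $G$ have the same character. In particular, a subgroup that is transitive on one set is transitive on the other.

Every involution in $G$ is a transvection
\[ t_{v,f}(u)=u+f(u)v,\qquad v\in\Omega_1,\quad f\in\Omega_2,\quad f(v)=0. \]
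We call $v$ its {\it center} and $f$ its {\it axis}. On $\Omega_1$ it has five cycles, which we sort into three {\it types}.
\begin{itemize}
\item Type 1: the fixed point $v$.
\item Type 2: the two other nonzero vectors in $\ker f$, each of which is fixed.
\item Type 3: the two transpositions $\{u,u+v\}$ with $f(u)=1$.
\end{itemize}
On $\Omega_2$ the same description holds, with the roles of $v$ and $f$ interchanged. Conjugation preserves types.

\begin{lemma}\label{lem:orders}
The product of distinct transvections $s=t_{v,f}$ and $t=t_{w,g}$ has order $2$, $4$ or $3$, according as neither, one or both of $f(w)$ and $g(v)$ are nonzero.
\end{lemma}

\begin{proof}
In the first case $s$ and $t$ commute. If $f(w)=0$ and $g(v)=1$, then $tst=t_{v+w,f}$, so $(st)^2=t_{w,f}$. In the last case, $s$ and $t$ act as distinct involutions of the plane spanned by $v$ and $w$, and they fix the complementary line $\ker f\cap\ker g$.
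\end{proof}

\begin{lemma}\label{lem:swap}
Let $s$ and $t$ be distinct transvections, and consider the cycles of $t$ on $\Omega_1$.
\begin{enumerate}
\item If $s$ and $t$ have the same center, then $s$ exchanges the cycles of type $2$ and preserves the others.
\item If they have the same axis, then $s$ exchanges the cycles of type $3$ and preserves the others.
\item An element that commutes with $t$ and exchanges both pairs has order four, and its square is $t$.
\end{enumerate}
On $\Omega_2$ the same statements hold with ``center'' and ``axis'' interchanged.
\end{lemma}

\begin{proof}
Write $t=t_{v,f}$. If $s=t_{v,g}$, then $s$ preserves each set $\{u,u+v\}$. Since $g\ne f$, it moves the two vectors of $\ker f$ other than $0$ and $v$. If $s=t_{w,f}$, then $s$ fixes $\ker f$ and translates its complement by $w\notin\{0,v\}$. For (3), the centralizer of $t$ is the stabilizer of $v$ and $f$, which is dihedral of order eight with center $\{1,t\}$. Each of its involutions shares a center or an axis with $t$, so none of them exchanges both pairs.
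\end{proof}

\begin{example}\label{ex:xyz}
Let $e_1,e_2,e_3$ be a basis of $\F_2^3$ with dual basis $f_1,f_2,f_3$. For the rest of the paper we set
\[ x=t_{e_1,f_2},\qquad y=t_{e_2,\,f_1+f_3},\qquad z=t_{e_3,\,f_1+f_2}. \]
The products $xy$ and $yz$ have order three, and $xz$ has order four. The group $\langle x,y,z\rangle$ is transitive on $\Omega_1$, and hence on $\Omega_2$, because
\[ e_1+e_3\overset{z}{\longleftrightarrow}e_1\overset{y}{\longleftrightarrow}e_1+e_2\overset{x}{\longleftrightarrow}e_2\overset{z}{\longleftrightarrow}e_2+e_3\overset{y}{\longleftrightarrow}e_3,\qquad e_2+e_3\overset{x}{\longleftrightarrow}e_1+e_2+e_3. \]
We also set
\[ x'=zxz=t_{e_1+e_3,\,f_2},\qquad c=xx'=(xz)^2=t_{e_3,f_2}. \]
Thus $c$ has the axis of $x$ and the center of $z$.
\end{example}

\begin{example}\label{ex:klein}
The Klein four-group $V=\{1,x,x',c\}$ acts differently on the two sets. On $\Omega_1$ it fixes the three nonzero vectors of $\ker f_2$ and is simply transitive on the other four. On $\Omega_2$ it fixes $f_2$ and has three orbits $\{g,g+f_2\}$ of size two. Their stabilizers are $\langle x\rangle$, $\langle x'\rangle$ and $\langle c\rangle$, according as $g$ vanishes on $e_1$, on $e_1+e_3$ or on $e_3$.
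\end{example}

\section{Isospectral families of every size}\label{sec:families}

We first prove Theorem B. The device of drilling out a surgery link together with its translates was used by Paoluzzi and Porti~\cite{PP} to realize finite groups as isometry groups of link complements. We apply it to several irregular covers at once.

For a lattice $\Lambda\subset\C$, let $a(\Lambda)$ be its coarea divided by the square of the length of a shortest nonzero vector. This number is unchanged by similarities. The sum $I(X)=\sum a(\Lambda)^2$, taken over the cusps of a hyperbolic manifold $X$, is thus a topological invariant.

\begin{proof}[Proof of Theorem B]
We may assume that $k\ge1$. The group $G^k$ acts on the sets $\Theta_j=\Omega_2^{\,j}\times\Omega_1^{\,k-j}$ for $0\le j\le k$, and these actions all have the same character.

Let $J\subset S^3$ be the split union of $k$ Hopf links and $3k$ unknots. Its group is a free product, which we map to $G^k$ as follows. The meridians of the $i$th Hopf link go to $x$ and $x'$ in the $i$th factor. The meridians of the unknots go to the copies of $x$, $y$ and $z$ in the $k$ factors. The image is transitive on each $\Theta_j$, so we obtain connected branched covers $N_j\to S^3$.

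By the theorem of Lickorish and Wallace~\cite{Li, Wa}, $M_j$ is obtained by surgery on a link $C_j\subset N_j$. After small isotopies, the $C_j$ project homeomorphically onto links in $S^3\setminus J$ that are disjoint from each other. Remove these links from $S^3\setminus J$. By Theorem~\ref{thm:myers} we can remove one more knot to get a hyperbolic manifold $Z$.

Let $X_j\subset N_j$ be the preimage of $Z$. It is the complement of a link that contains $C_j$, so it is also the complement of a link in $M_j$. The $X_j$ are isospectral by Theorem~\ref{thm:sunada}.

It remains to distinguish them, and we will show that $I(X_{j-1})<I(X_j)$. A cusp of $Z$ that does not belong to a Hopf link has trivial monodromy along its meridian or along its longitude. By Lemma~\ref{lem:cusps} it contributes equally to the two sums. The same is true of the cusps of the $i$th Hopf link for $i\ne j$, since $\Theta_{j-1}$ and $\Theta_j$ are isomorphic as sets acted on by the $i$th factor.

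Let $\Lambda$ be the lattice of a cusp of the $j$th Hopf link. It maps onto $V$ with kernel $2\Lambda$. By Example~\ref{ex:klein}, the lattices lying over it are $7^{k-1}$ copies of the following lists:
\[ \Lambda,\ \Lambda,\ \Lambda,\ 2\Lambda\ \text{ in } X_{j-1},\qquad\quad \Lambda,\ \Lambda_1,\ \Lambda_2,\ \Lambda_3\ \text{ in } X_j. \]
Here the $\Lambda_i$ are the three sublattices of index two. The first list contributes $4a(\Lambda)^2$. One of the $\Lambda_i$ contains a shortest vector of $\Lambda$ and so has $a(\Lambda_i)=2a(\Lambda)$. Hence the second list contributes more than $5a(\Lambda)^2$.
\end{proof}

\section{Covers of three-bridge knots}\label{sec:bridge}

A {\it coloring} of a knot $K$ is a homomorphism $\pi_1(S^3\setminus K)\to G$ that sends meridians to transvections and has image transitive on $\Omega_1$. A coloring determines connected seven-fold branched covers $p_i\co Y_i\to S^3$, for $i=1,2$, corresponding to the sets $\Omega_i$. Let $L_i=p_i^{-1}(K)$.

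The points of $L_i$ over a point of $K$ correspond to the five cycles of a meridian. On going once around $K$, they are permuted by the longitude, which preserves types. Thus $L_i$ is the union of three sublinks, one of each type, which cover $K$ with degrees $1$, $2$ and $2$. It has exactly three components when the longitude exchanges the two cycles of type 2 and also the two cycles of type 3.

\begin{lemma}\label{lem:sphere}
If $K$ has a three-bridge presentation, then $Y_1\cong Y_2\cong S^3$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the bridge sphere. The group of $\Sigma\setminus K$ maps onto the knot group, so $p_i^{-1}(\Sigma)$ is connected. Each of the six branch points has five preimages, so its Euler characteristic is $7\cdot2-6\cdot2=2$.

Each side of $\Sigma$ is cut by two disks into three balls, each containing one unknotted arc. Its preimage is therefore a union of balls glued along disks, that is, a handlebody. Since this handlebody is bounded by a sphere, it is a ball.
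\end{proof}

\subsection{Colored plats}
We present knots as plat closures of braids on six strands, with caps joining the strands $(1,2)$, $(3,4)$ and $(5,6)$ at both ends. Words are read from left to right, which is from top to bottom. At each level, a coloring labels the six strands by transvections. The generator $\sigma_j$ replaces the labels $(a,b)$ in positions $j$ and $j+1$ by $(aba,a)$. Hence $\sigma_j^{e}$ preserves these labels whenever $(ab)^e=1$. Any braid that preserves
\[ \tau=(x,x,y,y,z,z) \]
and closes up to a knot gives a colored knot.

Suppose that $e$ full twists are inserted between adjacent strands labeled $a$ and $b$. Undoing the twists by a rotation shows that both labels are conjugated by $(ab)^{\pm e}$. It also shows that the cycles of each label are carried along its strand by this same element. (The framing contributes a power of the label, which acts trivially on its own cycles.) By Lemma~\ref{lem:orders}, $(ab)^{12}=1$. This proves the following.

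\begin{lemma}\label{lem:twelve}
Inserting a multiple of twelve full twists between adjacent strands of a colored plat does not change the labels elsewhere, the directions of the strands, or the number of components of $L_1$ and $L_2$.
\end{lemma}

\section{The knot $K$ and the circle $\gamma$}\label{sec:knot}

\begin{theorem}\label{thm:K}
There is an oriented, colored knot $K$, given as a plat on six strands, and a disk $D$ in a level sphere with boundary $\gamma$, such that the following hold.
\begin{enumerate}
\item The links $L_1$ and $L_2$ each have three components.
\item The disk $D$ meets $K$ in two points. The two strands cross it in the same direction and are labeled $x$ and $x'$.
\item The link $K\cup\gamma$ is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{proof}
We arrange the three properties in turn.
\smallskip

\noindent{\it Three components.} The braid $\beta_0=\sigma_2^3\sigma_4^3$ preserves $\tau$. Its closure is a connected sum of two trefoils, joined along a meridian labeled $y$. The groups of the summands map to $\langle x,y\rangle$ and $\langle y,z\rangle$, both of which are symmetric groups on three letters. In each of these, the centralizer of $y$ is $\langle y\rangle$. The longitude of the sum therefore maps into $\langle y\rangle$, and it preserves all five cycles.

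The word $w=\sigma_4\sigma_3\sigma_5\sigma_4$ carries $\tau$ to $(x,x,z,z,y,y)$. Since $xz$ has order four, the braid
\[ \beta_1=\beta_0\,w\,\sigma_2^4\,w^{-1} \]
preserves $\tau$. It has the same permutation as $\beta_0$, so its closure is a knot. Along each of the two twisted strands, the cycles are now permuted by $c=(xz)^2$. Recall that $c$ has the axis of $x$ and the center of $z$. By Lemma~\ref{lem:swap}, in each cover $c$ exchanges the cycles of type 2 along one of these strands, and those of type 3 along the other. So the new longitude exchanges both pairs, and (1) holds.
\smallskip

\noindent{\it The disk.} Orient the closure of $\beta_1$. At the top, strands 1 and 2 have opposite directions. Choose $\epsilon\in\{0,1\}$ so that strands 1 and 3 have the same direction after $\sigma_1^\epsilon$ is applied. After $\sigma_1^\epsilon\sigma_2^3$ the labels are still $\tau$, and strands 1 and 2 have the same direction. Continue as follows:
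\[ \tau\ \xrightarrow{\ w\ }\ (x,x,z,z,y,y)\ \xrightarrow{\ \sigma_2^{-1}\ }\ (x,z,x',z,y,y)\ \xrightarrow{\ \sigma_1\ }\ (xzx,x,x',z,y,y). \]
The two strands with the same direction are now in positions 2 and 3, with labels $x$ and $x'$. Put $u=\sigma_1^\epsilon\sigma_2^3w\sigma_2^{-1}\sigma_1$ and rewrite $\beta_1$ as the word $u\cdot u^{-1}\beta_1$. Let $D$ be a disk around strands 2 and 3 at the level marked by the dot. Then (2) holds.
\smallskip

\noindent{\it Hyperbolicity.} By allowing zero exponents, write this word as a product of rows that alternate between the forms
\[ \sigma_2^{*}\sigma_4^{*}\qquad\text{and}\qquad\sigma_1^{*}\sigma_3^{*}\sigma_5^{*}. \]
We use at least three rows, we begin and end with the first form, and we place a row of the first form directly below $D$. Now change each exponent by a multiple of $24$, so that those of $\sigma_2$ and $\sigma_4$ are at least $2$ and the others are at most $-2$. Let $K$ be the resulting knot. Properties (1) and (2) persist, by Lemma~\ref{lem:twelve}.

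The diagram of $K$ is alternating, with its twist regions arranged like the bricks of a wall. By inspection, it is reduced and any two regions share at most one edge. The circle $\gamma$ passes through the regions to the left and right of a twist region, and these are distinct and non-adjacent.

Finally, the group of a $(2,q)$--torus knot is generated by two meridians. Its image under a coloring would have order at most eight, by Lemma~\ref{lem:orders}. A transitive image has order divisible by seven, and no group of order seven contains a transvection. So $K$ is not such a torus knot, and Theorem~\ref{thm:adams} gives (3).
\end{proof}

\section{Distinguishing the covers}\label{sec:main}

Fix $n\ge3$, and let $K$, $D$ and $\gamma$ be as in Theorem~\ref{thm:K}.

\subsection{Additional components}
The meridians at the top of the plat generate a transitive subgroup of $G$, and this subgroup contains an element of order seven. So there is a link of $n-3$ components, lying above the level of $D$ and disjoint from $K$, each of whose components has monodromy of order seven. Use Theorem~\ref{thm:myers} to homotope it in $S^3\setminus(K\cup\gamma)$ to a link $C$ for which
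\[ W=S^3\setminus(K\cup\gamma\cup C) \]
is hyperbolic. If $n=3$, then $C$ is empty and $W$ is hyperbolic by Theorem~\ref{thm:K}.

Let $W_i=p_i^{-1}(W)$. By Lemma~\ref{lem:sphere}, this is a link complement in $S^3$. Hence $H_1(W_i)$ is free abelian on the meridians of that link. Orient $L_i$ by lifting the orientation of $K$, and let $m_1$, $m_2$ and $m_3$ be the meridians of its components of types 1, 2 and 3.

\subsection{The lifts of $\gamma$}
Let $\mu$ be the meridian of $\gamma$, and let $\lambda$ be its longitude on $D$. Their monodromies are $1$ and $xx'=c$. In each cover, $\gamma$ therefore has three lifts of degree one and two lifts of degree two. The cusp of a lift of degree $e$ has a basis $\mu',\lambda'$ that projects to $\mu,e\lambda$.

\begin{lemma}\label{lem:classes}
Let $\lambda_a$ and $\lambda_b$ be the longitudes $\lambda'$ of the two lifts of degree two. For a suitable orientation of $D$,
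\[ \lambda_a+\lambda_b=4m_3\ \text{ in } H_1(W_1),\qquad\quad \lambda_a=\lambda_b=2m_2+m_3\ \text{ in } H_1(W_2). \]
\end{lemma}

\begin{proof}
The components $D'$ of $p_i^{-1}(D)$ correspond to the orbits of $V=\langle x,x'\rangle$ on $\Omega_i$. The link $C$ was homotoped from a link that misses $D$, so each component of its preimage has algebraic intersection zero with $D'$. All points of $D'\cap L_i$ have the same sign, which we take to be positive. Thus the sum of the longitudes in $\partial D'$ is homologous to the sum of the meridians at those points. The points correspond to the cycles of $x$ and of $x'$ in the orbit.

We now apply Example~\ref{ex:klein}. On $\Omega_1$, both transpositions of $c$ lie in the orbit of size four. On that orbit, $x$ and $x'$ each have two cycles, both of type 3. This gives the first formula.

On $\Omega_2$, the transpositions of $c$ are the two orbits with stabilizers $\langle x\rangle$ and $\langle x'\rangle$. On each of them, one of $x$ and $x'$ has two cycles of type 2, and the other has one cycle of type 3. This gives the second formula.
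\end{proof}

\subsection{Proof of Theorem A}
Let $N$ be a positive multiple of twelve, and let $Z(N)$ be the result of filling the cusp of $\gamma$ in $W$ along $\mu+N\lambda$. This is the complement in $S^3$ of a link $K_N\cup C_N$, where $K_N$ is obtained from $K$ by inserting $N$ full twists at $D$. The filling slope has trivial monodromy, so the covers $W_i\to W$ extend to covers $X_i(N)\to Z(N)$. The manifold $X_i(N)$ is obtained from $W_i$ by filling the cusp of each lift of $\gamma$ along $\mu'+(N/e)\lambda'$, where $e$ is the degree of the lift.

By Lemmas~\ref{lem:sphere} and~\ref{lem:twelve}, the two covers branched over $K_N$ are $S^3$, and in each of them $K_N$ has a preimage with three components. Each component of $C_N$ has connected preimage. So $X_1(N)$ and $X_2(N)$ are complements of $n$--component links in $S^3$. For large $N$ they are hyperbolic by Theorem~\ref{thm:filling}, and isospectral by Theorem~\ref{thm:sunada}. Their volumes take infinitely many values. The following completes the proof.

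\begin{theorem}
For all sufficiently large $N$, the manifolds $X_1(N)$ and $X_2(N)$ are not homeomorphic.
\end{theorem}

\begin{proof}
Suppose that they are homeomorphic, and hence isometric, for infinitely many $N$. By Theorem~\ref{thm:filling}, for large $N$ an isometry carries the five cores to the five cores. It thus restricts to a homeomorphism $W_1\to W_2$ that takes filling slopes to filling slopes. By Mostow--Prasad rigidity there are only finitely many homotopy classes of homeomorphisms $W_1\to W_2$. So a single homeomorphism $h$ has this property for infinitely many $N$.

Let $h$ carry the cusp of a lift of degree $e'$, with basis $\mu',\lambda'$, to the cusp of a lift of degree $e''$, with basis $\mu'',\lambda''$. For infinitely many $N$, and with one fixed sign, we have
\[ h_*\big(\mu'+(N/e')\lambda'\big)=\pm\big(\mu''+(N/e'')\lambda''\big). \]
Subtracting two of these equations gives $e''h_*(\lambda')=\pm e'\lambda''$. Both $h_*(\lambda')$ and $\lambda''$ are primitive in the homology of the torus, so $e'=e''$ and $h_*(\lambda')=\pm\lambda''$.

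In particular, $h_*$ carries $\lambda_a,\lambda_b\in H_1(W_1)$ to the corresponding classes in $H_1(W_2)$, up to order and sign. By Lemma~\ref{lem:classes}, the latter two classes are equal and primitive. So in $H_1(W_1)$ the class $\lambda_a$ is primitive and $\lambda_b=\pm\lambda_a$. But $\lambda_a+\lambda_b=4m_3$, and this is neither zero nor twice a primitive class.
\end{proof}

\noindent{\bf Note.} By Lemma~\ref{lem:swap}, the peripheral group of $K_N$ has image cyclic of order four. The peripheral groups of $C_N$ also have cyclic images. By Lemma~\ref{lem:cusps}, the cusps of $X_1(N)$ and $X_2(N)$ are isometric in pairs. The two scattering determinants therefore still agree when every cross-section is normalized to have area one.

\section{The case of knots}\label{sec:knots}

A knot complement that covers an orbifold irregularly has hidden symmetries in the sense of Neumann and Reid~\cite{NR}. Only such knots could belong to a nontrivial Sunada pair. The argument below applies whether or not hidden symmetries are present. It begins with an inequality for permutation representations.

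\begin{lemma}\label{lem:ineq}
Let a group $\Gamma$ act transitively, with the same character, on two sets $\Omega$ and $\Omega'$ of size $d$. Suppose that the stabilizer $H$ of $\omega\in\Omega$ is normally generated by an element $\mu$, and that every nontrivial cycle of $\mu$ has length at least $m>0$. Let $T$ be a subgroup of $\Gamma$ that centralizes $\mu$. If $|T\omega|\,m^2>d^2$, then $H$ is the stabilizer of a point of $\Omega'$.
\end{lemma}

\begin{proof}
Since the two sets have the same size, it is enough to show that $H$ fixes a point of $\Omega'$. Suppose that it does not. Let $\Phi\co\C^\Omega\to\C^{\Omega'}$ be a unitary isomorphism that commutes with $\Gamma$, and let $\delta_\omega$ be the indicator function of $\omega$. Then $\phi=\Phi\delta_\omega$ is a unit vector that is constant on the orbits of $H$.

Let $S\subset\Omega'$ be the set of points moved by $\mu$. Let $E$ be the orthogonal projection onto the $\mu$--invariant functions supported in $S$. The rank of $E$ is the number of nontrivial cycles of $\mu$, which is at most $d/m$.

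Since $\mu$ normally generates $H$, it acts nontrivially on every orbit of $H$. So $S$ contains at least $m$ points of each orbit, and this is a proportion of at least $m/d$. The function $E\phi$ is the restriction of $\phi$ to $S$. Hence $\|E\phi\|^2\ge m/d$.

The projection $E$ commutes with $T$, so $\|E\Phi\delta_\eta\|=\|E\phi\|$ for every $\eta\in T\omega$. The vectors $\Phi\delta_\eta$ are orthonormal. Therefore
\[ |T\omega|\,\frac{m}{d}\ \le\ \sum_{\eta\in T\omega}\|E\Phi\delta_\eta\|^2\ \le\ \mathrm{rank}(E)\ \le\ \frac{d}{m}, \]
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $X=\H^3/H$, where $H$ is the stabilizer of $\omega\in\Omega$ in a lattice $\Gamma$ that defines the Sunada pair. Let $P\subset\Gamma$ be the stabilizer of a parabolic fixed point. Let $T\subset P$ be its group of translations, and let $R=P/T$ be its point group. Then $|R|\le12$.

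Since $X$ has one cusp, $\Gamma=HP$. It follows that $P$ is transitive on $\Omega$, and that $H$ and $\Gamma$ have the same maximal horoball. We measure lengths and areas on its boundary. The stabilizer $\Lambda=H\cap P$ lies in $T$, and its coarea $A$ is the area of the maximal cusp torus.

By Shimizu's lemma (see~\cite{EGM}), every nonzero vector of $T$ has length at least $1$. So the coarea of $T$ is at least $\sqrt3/2$. With $d=|\Omega|$, we get
\[ |T\omega|=[T:\Lambda]\le\frac{2A}{\sqrt3},\qquad\quad d=|R|\,|T\omega|\le12\,|T\omega|. \]

Let $\mu\in\Lambda$ be the meridian. It normally generates $H$, and $|\mu|\le6$ by the theorem of Agol and Lackenby~\cite{Ag, La}. The stabilizer in $T$ of any point of $\Omega$ is $r(\Lambda)$ for some $r\in R$. Suppose that $\mu$ moves this point, in a cycle of length $\ell$. Then $\mu\notin r(\Lambda)$, so $\mu\ne\pm r(\mu)$. Thus $\ell\mu$ and $r(\mu)$ are independent vectors in $r(\Lambda)$, which gives $\ell|\mu|^2\ge A$. We may therefore take $m=A/36$ in Lemma~\ref{lem:ineq}. Now
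\[ \frac{d^2}{|T\omega|}\le144\,|T\omega|\le\frac{288A}{\sqrt3}. \]
This is less than $m^2$ as soon as $A>288\cdot36^2/\sqrt3$, and that number is less than $216000$. By the lemma, the two stabilizers are conjugate in $\Gamma$.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{enumerate}
\item Are there two-component links with isospectral, non-homeomorphic complements? The covers of Section~\ref{sec:bridge} cannot provide them, since the three types of cycles give at least three components.

\item Can the hypothesis on the area be removed from Theorem~C? If so, isospectral knot complements would have to come from a construction other than Sunada's.

\item The links in Theorem~B have many components. Is there a fixed $n$ for which there are arbitrarily large families of mutually isospectral, non-homeomorphic complements of $n$--component links?

\item The knot $K$ of Section~\ref{sec:knot} is alternating, but we have no such information about its lifts. Can two alternating links have isospectral complements that are not homeomorphic?
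\end{enumerate}

\end{document}
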